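# One tower suffices: short proofs of simplicity and finite generation of alternating full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nekrashevych proved that the alternating full group of an étale groupoid on the Cantor set is simple if the groupoid is minimal and effective, and finitely generated if the groupoid is expansive and all its orbits have at least five points. We give short, self-contained proofs of both theorems. They rest on one observation: the group is generated by the 3-cycles that have two of their levels in a single fixed tower. Finite generation then follows from the relation $((1\,2\,3)(1\,2\,4))^2=1$. A supplement shows that "five" can be replaced by "three", which is optimal.

## 1. Introduction

Let $G$ be an étale groupoid, not necessarily Hausdorff, whose unit space $X$ is a Cantor set. Let $\mathsf F$ be its topological full group and $\mathsf A$ its alternating full group. The definitions are recalled in Section 2. We prove the two main theorems of [N1] in their full generality.

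**Theorem A** (Nekrashevych). *If $G$ is expansive and every orbit has at least five points, then $\mathsf A$ is finitely generated.*

**Theorem B** (Nekrashevych). *If $G$ is minimal and effective, then every nontrivial subgroup of $\mathsf F$ normalized by $\mathsf A$ contains $\mathsf A$. In particular, $\mathsf A$ is simple and lies in every nontrivial normal subgroup of $\mathsf F$.*

### Previous work

Matui [M1] proved simplicity for minimal $\mathbb Z$-actions and finite generation for minimal subshifts. He later proved simplicity for almost finite and purely infinite minimal groupoids [M2]. Chornyi, Juschenko and Nekrashevych [CJN] gave a direct proof of finite generation for minimal $\mathbb Z^d$-subshifts. Matte Bon [MB] independently obtained a result very close to Theorem B.

The general proofs of Theorem A that I know follow [N1]. That argument is presented in [K, §3.3.3] and adapted to compact generation in [GR, Theorem 4.14]. The subject is also treated in the survey [N3] and in the book [N2]; I have not been able to compare the book's text.

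The argument of [N1] prepares a generating set without isotropy and a fine partition adapted to it. It then builds, by induction, a small multisection of degree five around each arrow. It treats separately the arrows with both ends in one piece of the partition, and passes from arrows to pairs of arrows by a further case analysis. It also needs a proposition on amalgamating multisections, a proposition on covering them, and a comparison of the groups generated by multisections of different degrees.

### What is new

We fix one tower of height five and use only the 3-cycles $c_{ij}(a)$ that have two levels in it. Apart from two indices, such a cycle depends on a single bisection $a$. These cycles generate $\mathsf A$ (Lemma 2), and they obey an exact multiplication rule: for a suitable 3-cycle $h$ extending a bisection $b$,

$$c_{ij}(ba)^{-1}=g\cdot hgh^{-1}\cdot g,\qquad\text{where } g=c_{ij}(a).$$

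So the induction on word length is one formula, and no neighbourhood is shrunk during it. The three auxiliary results, the adapted partition and the case analyses are not needed. The same Lemma 2 gives Theorem B in a few lines. From finite group theory we use only elementary facts about $A_4$ and $A_5$.

Several ingredients are borrowed. Using two overlapping 3-cycles to cut out an intersection goes back to [M1] and is used in [CJN, N1]. Colouring $X$, routing an arrow through a third colour and inducting on word length appear in [N1]. The generators $(1\,2\,k)$ and the relation in the abstract come from Carmichael's presentation of the alternating groups [C]. The double commutator in Section 5 is the classical trick of Higman, also used in [N1].

The proofs of Theorems A and B occupy Sections 3–5. Section 6 is a supplement and is not used in them.

## 2. Definitions

Write $s$ and $r$ for source and range. A *bisection* is a compact open subset of $G$ on which $s$ and $r$ are injective. Bisections form a basis of the topology and are closed under products and inverses. A bisection $a$ induces a homeomorphism $x\mapsto a(x)$ from $s(a)$ to $r(a)$. Clopen sets $V\subseteq X$ are bisections, and the bisections contained in $a$ are exactly its restrictions $aV$.

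The group $\mathsf F$ consists of the bisections with source and range $X$. An element of $\mathsf F$ is *supported* in $V$ if it contains all units outside $V$. Elements supported in disjoint sets commute.

The groupoid is *minimal* if all orbits are dense. It is *effective*, or a *groupoid of germs*, if every bisection containing a non-unit moves some point. It is *expansive* if there is a finite set $\mathcal S=\mathcal S^{-1}$ of bisections such that the *words* in $\mathcal S$, meaning the finite products of its elements, form a basis of the topology of $G$.

A *tower* is a tuple $T=(a_1,\dots,a_d)$ of bisections with a common source, its *base*, and pairwise disjoint ranges, its *levels*. It defines a homomorphism $S_d\to\mathsf F$,

$$\pi\longmapsto \bigcup_k a_{\pi(k)}a_k^{-1}\ \cup\ \Big(X\setminus\bigcup_k r(a_k)\Big).$$

Left multiplication by the image of $\pi$ takes $a_k$ to $a_{\pi(k)}$. We write $\mathsf A(T)$ for the image of $A_d$. The image of $(i\,j\,k)$ is the *3-cycle* $c(a_i,a_j,a_k)$, and $\mathsf A$ is the group generated by all 3-cycles. This is the definition in [N1], whose multisections are the families $F_{i,j}=a_ja_i^{-1}$.

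Four facts are immediate from the definitions.

* **(T1)** $g\,c(a_1,a_2,a_3)\,g^{-1}=c(ga_1,ga_2,ga_3)$ for $g\in\mathsf F$.
* **(T2)** $c(a_1e,a_2e,a_3e)=c(a_1,a_2,a_3)$ if $e$ is a bisection whose range is the base.
* **(T3)** If the base is partitioned into finitely many clopen sets $V$, then $c(a_1,a_2,a_3)$ is the product of the commuting cycles $c(a_1V,a_2V,a_3V)$.
* **(T4)** If the bisections $a_1,\dots,a_d$ take a point $x$ to $d$ distinct points, then $(a_1V,\dots,a_dV)$ is a tower for every sufficiently small clopen $V\ni x$.

## 3. Anchored cycles

An *anchor* is a tower $T=(t_1,\dots,t_5)$ whose base $Y$ meets every orbit and for which $t_1=Y$.

**Lemma 1.** *If every orbit has at least five points, then an anchor exists.*

*Proof.* By (T4) and compactness, $X$ is covered by the bases of finitely many towers of height five, each having its base as first entry. It suffices to merge two such towers $T,T'$ into one whose base meets every orbit met by either base.

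Let $V$ be the clopen set of points $x$ in the base of $T'$ such that no $t'_k(x)$ lies in a level of $T$. Then $(t_k\cup t'_kV)_{k=1}^5$ is a tower of the same kind. No orbit is lost, because the orbit of a discarded point meets a level of $T$, and hence its base. ∎

Fix an anchor $T$. Give its levels the *colours* $1,\dots,5$, and give the rest of $X$ the colour $0$. Every orbit meets each of the colours $1,\dots,5$.

A *spoke* is a bisection $a$ with $s(a)\subseteq Y$ and monochromatic range. For distinct $i,j\in\{1,\dots,5\}$ different from the colour of $r(a)$, define the *anchored cycle*

$$c_{ij}(a)=c\big(t_i\,s(a),\ t_j\,s(a),\ a\big).$$

The empty spoke is allowed, and $c_{ij}(\varnothing)=1$.

**Lemma 2.** *The anchored cycles generate $\mathsf A$.*

*Proof.* Consider a 3-cycle $c(a_1,a_2,a_3)$ with base $V$. By (T3) we may cut $V$ into small pieces. Since $Y$ meets every orbit, we may thus assume that each $r(a_k)$ is monochromatic and that $V$ is the range of a bisection with source in $Y$. By (T2) we may then assume $V\subseteq Y$, so that the $a_k$ are spokes.

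Their ranges use at most three colours. Choose two other colours $i,j\in\{1,\dots,5\}$. Then $(t_iV,t_jV,a_1,a_2,a_3)$ is a tower. Since $(1\,2\,3)$, $(1\,2\,4)$, $(1\,2\,5)$ generate $A_5$, our cycle lies in the group generated by $c_{ij}(a_1)$, $c_{ij}(a_2)$, $c_{ij}(a_3)$. ∎

## 4. Proof of Theorem A

Fix an anchor $T$, using Lemma 1, and a set $\mathcal S$ as in the definition of expansivity.

### Step 1. The generators

Call a bisection $b$ an *edge* if there is a tower $(s(b),b,b')$ whose levels are monochromatic and of three different colours. Choose one such tower and put $h_b=c(s(b),b,b')$. The inverse of an edge is an edge, as the tower $(r(b),b^{-1},b'b^{-1})$ shows.

Every orbit meets at least three colours. Therefore every arrow is a product of two arrows that each join different colours. For the same reason, by (T4), an arrow joining different colours has arbitrarily small neighbourhoods that are edges. So whenever $\gamma\in\sigma\in\mathcal S$, there are edges $b_1,b_2$ with $\gamma\in b_1b_2\subseteq\sigma$.

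By compactness, each $\sigma\in\mathcal S$ is a finite union of such products. Let $\mathcal B$ be the finite set consisting of the edges used and their inverses. Every word in $\mathcal S$ is a union of words in $\mathcal B$, so the words in $\mathcal B$ form a basis of $G$.

We show that $\mathsf A$ equals its finitely generated subgroup

$$H=\big\langle\, \mathsf A(T),\ h_b\ (b\in\mathcal B)\,\big\rangle .$$

Call a spoke $a$ *good* if all its anchored cycles $c_{ij}(a)$ lie in $H$. It is enough to check one pair $(i,j)$. Indeed, the even permutations of $\{1,\dots,5\}$ that do not move the colour of $r(a)$ act 2-transitively on the remaining four or five indices. So by (T1) the cycles $c_{ij}(a)$ are all conjugate under $\mathsf A(T)$.

By Lemma 2, it remains to prove that every spoke is good.

### Step 2. If $a$ is good and $b\in\mathcal B$, then $ba$ is good

We may assume $ba\neq\varnothing$, so that $r(a)$ has the same colour as $s(b)$. Choose distinct $i,j\in\{1,\dots,5\}$ different from the three colours of the tower $(s(b),b,b')$. Split $a$ into $a_1=s(b)\,a$ and $a_0=a\setminus a_1$, and put

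$$h=h_b,\qquad g=c_{ij}(a),\qquad u=c_{ij}(a_0),\qquad p=c_{ij}(a_1),\qquad q=c_{ij}(ba).$$

By (T3), $g=up=pu$. The three levels of $h$ are disjoint from $r(t_i)$, $r(t_j)$ and $r(a_0)$. Hence left multiplication by $h$ fixes $t_i$, $t_j$ and $a_0$, while $ha_1=ba$. By (T1), $huh^{-1}=u$ and $hph^{-1}=q$. In particular, $u$ also commutes with $q$.

With $V=s(ba)$, the elements $p$ and $q$ are the images of $(1\,2\,3)$ and $(1\,2\,4)$ for the tower $(t_iV,t_jV,a_1,ba)$. Since $(1\,2\,3)(1\,2\,4)=(1\,3)(2\,4)$, we have $(pq)^2=1$. Therefore

$$g\cdot hgh^{-1}\cdot g\;=\;up\cdot uq\cdot up\;=\;u^3\,pqp\;=\;q^{-1}.$$

As $g,h\in H$, we get $q\in H$. So $ba$ is good.

### Step 3. Every spoke is good

The spoke $Y=t_1$ is good because $\mathsf A(T)\le H$. By Step 2, $wY$ is good for every word $w$ in $\mathcal B$.

Any nonempty spoke $a$ is compact and open, so it is a finite union $w_1\cup\dots\cup w_n$ of words in $\mathcal B$. We induct on $n$. If $n=1$, then $a=w_1Y$ is good. Otherwise put $a'=w_1\cup\dots\cup w_{n-1}$. Since all the $w_k$ are restrictions of $a$, each intersection $w_k\cap w_n=w_kw_n^{-1}w_n$ is again a word. Thus the spokes $a'$, $w_n$ and $a'\cap w_n$ are unions of fewer than $n$ words, and so are good. By (T3),

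$$c_{ij}(a)=c_{ij}(a')\,c_{ij}(w_n)\,c_{ij}(a'\cap w_n)^{-1}\in H .$$

This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $N\le\mathsf F$ be normalized by $\mathsf A$, and let $1\ne g\in N$. Since $G$ is effective, there is a nonempty clopen set $U$ with $g(U)\cap U=\varnothing$. A dense orbit meets $U$ in infinitely many points. So (T4) gives a tower $T=(t_1,\dots,t_5)$ with all levels in $U$ and with nonempty base $Y=t_1$. By minimality, $T$ is an anchor. By Lemma 2, it suffices to show that $N$ contains every anchored cycle $c_{ij}(a)$.

Put $V=s(a)$ and $K=\mathsf A(t_1V,\dots,t_5V)$, and write $[x,y]=xyx^{-1}y^{-1}$. For $p,q\in K$, the element $[p,g]=p\cdot gp^{-1}g^{-1}$ lies in $N$. Its second factor is supported in $g(U)$, so it commutes with $q$. Hence

$$[p,q]=[[p,g],q]\in N .$$

Since $A_5$ is perfect, $K\le N$.

Choose distinct $k,l\in\{1,\dots,5\}$ different from $i$, $j$ and the colour of $r(a)$. By (T1), the element $c(t_kV,a,t_lV)\in\mathsf A$ conjugates $c(t_iV,t_jV,t_kV)\in K$ to $c_{ij}(a)$. So $c_{ij}(a)\in N$. ∎

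## 6. Supplement: the optimal orbit condition

Section 4 needs five levels in the tower, but only three colours in each orbit. This leads to the following sharpening, which I have not seen in the literature. The statements in [N1, N3, GR] assume five points.

**Theorem C.** *Let $G$ be expansive. Then $\mathsf A$ is finitely generated if and only if every orbit has at least three points.*

*Proof.* Let $Z$ be the union of the orbits with at most four points. Since the words in $\mathcal S$ form a basis, a point is determined by the set of words whose sources contain it. It is therefore determined by the isomorphism type of its pointed orbit, equipped with the partial bijections induced by $\mathcal S$. Hence $Z$ is finite.

Suppose the orbit of $z$ has at most two points. Then each 3-cycle, and hence each finitely generated subgroup of $\mathsf A$, fixes a neighbourhood of $z$ pointwise. But $\mathsf A$ moves every point of the dense set $X\setminus Z$, so it is not finitely generated.

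Now suppose every orbit has at least three points. Let $\mathsf A_0$ be generated by the 3-cycles whose base misses $Z$. It is normal by (T1). It suffices to prove two claims.

*Claim 1: $\mathsf A_0$ lies in a finitely generated subgroup of $\mathsf A$.*

Choose disjoint clopen neighbourhoods $W_z$ of the points $z\in Z$, so small that the following holds for each $\sigma\in\mathcal S$. Either $W_z$ misses $s(\sigma)$, or $W_z\subseteq s(\sigma)$ and $\sigma(W_z)$ meets no $W_{z'}$ with $z'\ne\sigma(z)$. Put $W=\bigcup_z W_z$. If the orbit of $x\in W_z$ stays in $W$, then induction on length shows that $x$ and $z$ lie in the sources of the same words, so $x=z$.

Thus every orbit outside $Z$ meets the compact set $X\setminus W$. Covering this set instead of $X$ in the proof of Lemma 1 gives a tower of height five whose base meets every orbit outside $Z$. Its levels miss $Z$. Split the colour $0$ into finitely many clopen colours that separate the points of $Z$.

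Every orbit now meets at least three colours. So Steps 1–3 of Section 4 apply unchanged and give a finitely generated group $H\le\mathsf A$ containing all anchored cycles. The proof of Lemma 2 applies to every 3-cycle whose base misses $Z$, and gives $\mathsf A_0\le H$.

*Claim 2: $\mathsf A/\mathsf A_0$ is finitely generated.*

Take three arrows with a common source $z\in Z$ and distinct ranges, and extend them to a tower whose base meets $Z$ only in $z$. Any two such towers agree near $z$. So by (T3) the class of the resulting 3-cycle in $\mathsf A/\mathsf A_0$ depends only on the triple of arrows, and these classes generate $\mathsf A/\mathsf A_0$. It suffices to show that the classes coming from one orbit $\{z_1,\dots,z_n\}\subseteq Z$ lie in a finitely generated subgroup.

Choose arrows $\epsilon_k$ from $z_1$ to $z_k$. The isotropy group $\Gamma$ at $z_1$ is generated by the finitely many elements $\epsilon_l^{-1}\alpha\epsilon_k$ with $\alpha\in\bigcup\mathcal S$. By (T2) we need only consider the triples $(\epsilon_k\gamma_1,\epsilon_l\gamma_2,\epsilon_m\gamma_3)$ with $k,l,m$ distinct and $\gamma_1,\gamma_2,\gamma_3\in\Gamma$. The group $\mathsf A$ acts on the arrows $\epsilon_k\gamma$ by left multiplication, through $\Gamma^n\rtimes S_n$.

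Let $c$ and $c'$ be 3-cycles obtained from $(\epsilon_k,\epsilon_l,\epsilon_m)$ and $(\epsilon_k\gamma,\epsilon_l,\epsilon_m)$. Then $c'c^{-1}$ acts as the element $d_{kl}(\gamma)\in\Gamma^n$ with $\gamma$ in place $k$, $\gamma^{-1}$ in place $l$, and $1$ elsewhere. Let $D\le\mathsf A$ be generated by one such element for each $k\neq l$ and each $\gamma$ in a finite generating set of $\Gamma$.

The image of $D$ projects onto each factor of $\Gamma^n$. Moreover, $[d_{kl}(\gamma),d_{km}(\delta)]$ is $[\gamma,\delta]$ in place $k$ and $1$ elsewhere. So the image contains $[\Gamma,\Gamma]^n$, and hence equals the kernel of the sum map $\Gamma^n\to\Gamma^{\mathrm{ab}}$.

By (T1), for fixed $k,l,m$, the class of our triple therefore depends, up to conjugation by $D$, only on the image of $\gamma_1\gamma_2\gamma_3$ in $\Gamma^{\mathrm{ab}}$. By (T2) we may also multiply all three arrows on the right by the same element of $\Gamma$. So only the image in the finite group $\Gamma^{\mathrm{ab}}/3\Gamma^{\mathrm{ab}}$ matters. Thus the image of $D$, together with finitely many classes, generates a subgroup containing all classes from this orbit. ∎
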